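\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\st{\mathrm{st}}
\def\ind{\mathbf 1}
\def\bJ{\overline J}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\bp{\noindent{\it Proof. }}
\def\ep{\hfill$\Box$\medskip}

\begin{document}

\title{Propagation of chaos in a rapidly varying environment:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bordenave, McDonald and Proutiere proved propagation of chaos on path space for
slowly jumping particles coupled to a fast environment, both with countable
state space. We give a short and elementary proof of their theorem under the
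same assumptions. Time is cut into blocks. One telescoping sum shows that, over
a block, each particle has nearly the averaged transition probabilities. A
second one yields an inequality from which both the limiting differential
equation and chaos on path space follow. The proof uses no martingale problem,
no limit of occupation measures and no Poisson equation. It also covers the
stationary regime.
\end{abstract}

\section{Introduction and motivation}

Bordenave, McDonald and Proutiere \cite{BMP} study $N$ particles that jump at
rate $1/N$ in an environment that moves at rate $1$, each influencing the
other. Their main theorem says that, on time scale $N$, the particles become
independent and see the environment only through its equilibrium. The
motivation comes from wireless networks. There a particle is the back-off state
of a user, the environment records where the channel is busy, and the theorem
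justifies treating the users as independent. The purpose of this paper is to
prove that theorem more simply.

\paragraph{Earlier proofs}
The proof in \cite{BMP} combines Kurtz's averaging method \cite{Kurtz} with the
method of Sznitman \cite{Sznitman} and Graham \cite{Graham}. It takes a joint
limit point of the empirical measure on path space and of a space--time
occupation measure. It disintegrates and identifies the latter, shows by a
bracket computation that the former solves a nonlinear martingale problem, and
ends with a uniqueness theorem from \cite{Graham,ST}.

More direct arguments are known under stronger hypotheses. Bena\"im and Le
Boudec \cite{BL} use stochastic approximation, for finite state spaces and one
common environment. Luczak and Norris \cite{LN} and Allmeier and Gast \cite{AG}
obtain error bounds by solving a Poisson equation for the fast variable, which
they assume to be uniformly mixing and finite, respectively. In \cite{BMP} both
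state spaces may be infinite, each particle has its own environment, and no
mixing is assumed. We know of no other proof in that generality.

\paragraph{A proof by blocks}
We cut time into blocks of about $\sqrt N$ slots and make two observations.

First, fix one particle, condition on the past at the start of a block, and
average the laws of its environment over the block. The average is almost
invariant, because the defect telescopes. By tightness it is close to the
stationary law. So, from block to block, each particle has nearly the averaged
transition probabilities (Lemma \ref{le:block}), and the environment plays no
further part.

Second, telescoping along the transition kernels of the limit process compares
the empirical mean of a function of the path with its limit (Lemma
\ref{le:compare}). For the current state this is a Gronwall inequality. For a
cylinder event it then gives chaos on path space. Since the first estimate
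concerns single particles, it tolerates weights that depend on their past. Such
weights are needed on path space, and an estimate for the unweighted occupation
measure does not directly handle them (compare Lemmas 3.2 and 3.3 in
\cite{BMP}).

The tools are classical. Freezing the slow variable on blocks is due to
Khasminskii \cite{Khas}. Almost invariance of time averages is the
Krylov--Bogolyubov argument, which Kushner and Shwartz \cite{KS} applied to
conditional laws of a state-dependent noise. Backward telescoping goes back to
Lindeberg and is standard for particle approximations \cite{DM}. The passage
between empirical measures and chaos follows \cite[Proposition 2.2]{Sznitman},
and the stationary argument is the usual one \cite{BMP,BL2}. Our contribution is
to arrange these tools so that two estimates suffice. No result of the papers
just cited is used in the proof. We quote only basic facts on the Skorohod
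space from \cite{EK}.

\paragraph{Notations}
Countable sets carry the discrete topology. We write $\|\cdot\|$ for the
$\ell^1$ norm of a signed measure or a vector, and $\|K\|=\sup_z\|K(z,\cdot)\|$
for a kernel, so that $\|mK\|\le\|m\|\,\|K\|$. On the set $\cP(\cX)$ of
probability measures on a countable set, weak convergence and norm convergence
coincide (Scheff\'e's lemma). The Skorohod space $D(\R_+,\cX)$ is denoted by
$D$, the integer part by $[\cdot]$, and $\int f\,dQ$ by $\langle f,Q\rangle$.
Exchangeable $D$-valued variables $(q_i^N)_{i\le N}$ are \emph{$Q$-chaotic} if,
for every $r$, the law of $(q_1^N,\dots,q_r^N)$ converges weakly on $D^r$ to
$Q^{\otimes r}$.

\section{The particle system and its environment}

We recall the model of \cite{BMP} and state its three theorems. The assumptions
and the theorems keep the numbers they have there.

\subsection{Model description}

\paragraph{The particles and their environment}
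Let $\cX$ and $\cZ$ be countable. At time $k=0,1,\dots$, particle $i\le N$ has
state $X_i^N(k)\in\cX$ and environment $Z_i^N(k)\in\cZ$. All these processes
are adapted to a filtration $(\cF_k)$, and the trajectories
$X_1^N,\dots,X_N^N$ are exchangeable. Put
$\nu^N(k)=\frac1N\sum_i\delta_{X_i^N(k)}$. For some Markov kernels
$K^N_{\alpha,x}$ on $\cZ$, indexed by $\alpha\in\cP(\cX)$ and $x\in\cX$,
\begin{equation}\label{eq:Z}
\PP\big(Z_i^N(k+1)\in\cdot\mid\cF_k\big)
=K^N_{\nu^N(k),X_i^N(k)}\big(Z_i^N(k),\cdot\big).
\end{equation}
Nothing is assumed about the joint law of the moves of the environments.

\paragraph{Transitions of the particles}
Let $\cS$ be a countable set of maps from $\cX$ to $\cX$. Given $\cF_k$,
particle $i$ makes the transition $s\in\cS$ in slot $k$ with probability
$\frac1NF_s^N(X_i^N(k),\nu^N(k),Z_i^N(k))$, where $\sum_sF_s^N=1$. If it makes
no transition, it keeps its state. In terms of the kernel
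$J^N_{\alpha,x}(z,\cdot)=\sum_sF_s^N(x,\alpha,z)\delta_{s(x)}$ from $\cZ$ to
$\cX$,
\begin{equation}\label{eq:X}
\PP\big(X_i^N(k+1)\in\cdot\mid\cF_k\big)
=\Big(1-\frac1N\Big)\delta_{X_i^N(k)}
+\frac1NJ^N_{\nu^N(k),X_i^N(k)}\big(Z_i^N(k),\cdot\big).
\end{equation}
On time scale $N$ we set
\[
q_i^N(t)=X_i^N([Nt]),\qquad
\mu^N=\frac1N\sum_i\delta_{q_i^N},\qquad
\Gamma_t^N=\int_0^t\frac1N\sum_i\delta_{(q_i^N(u),\,Z_i^N([Nu]))}\,du .
\]

\paragraph{Assumptions}
There are functions $F_s$, kernels $K_{\alpha,x}$, a constant $C$ and sequences
$\rho_N\to0$, $\varepsilon_N\to0$ such that, for all $\alpha,\beta,x,z$ and
$k$:
\begin{itemize}\itemsep0pt
\item[A0.] Given $\cF_k$, particles 1 and 2 both make a transition in slot $k$
with probability at most $\rho_N/N$.
\item[A1.] $\sum_s|F_s^N(x,\alpha,z)-F_s(x,\alpha,z)|\le\varepsilon_N$.
\item[A2.] $\sum_s|F_s(x,\alpha,z)-F_s(x,\beta,z)|\le C\|\alpha-\beta\|$.
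\item[A3.] $\|K^N_{\alpha,x}-K_{\alpha,x}\|\le\varepsilon_N$.
\item[A4.] $\|K_{\alpha,x}-K_{\beta,x}\|\le C\|\alpha-\beta\|$.
\item[A5.] $K_{\alpha,x}$ has exactly one stationary law $\pi_{\alpha,x}$.
\item[A6.] $\|\pi_{\alpha,x}-\pi_{\beta,x}\|\le C\|K_{\alpha,x}-K_{\beta,x}\|$.
\item[A7.] For all $\epsilon,t>0$, some finite $\cK\subset\cX\times\cZ$
satisfies $\liminf_N\EE\,\Gamma_t^N(\cK)\ge(1-\epsilon)t$.
\item[A8.] The laws of $q_1^N$ on $D$ are tight.
\end{itemize}

\subsection{Main results}

Define $J_{\alpha,x}$ from $F_s$ as $J^N_{\alpha,x}$ was defined from $F_s^N$.
By A1 and A2, the bounds A3 and A4 also hold with $J$ in place of $K$. The
averaged jump kernel on $\cX$ is
\[
\bJ_\alpha(x,\cdot)=\pi_{\alpha,x}J_{\alpha,x}
=\sum_s\overline F_s(x,\alpha)\,\delta_{s(x)},
\qquad
\overline F_s(x,\alpha)=\sum_z\pi_{\alpha,x}(z)F_s(x,\alpha,z).
\]

\begin{theorem}\label{th:main}
Assume A0--A8, and suppose that $\nu^N(0)$ converges in distribution to a
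deterministic $Q_0\in\cP(\cX)$. Then $(q_i^N)_{i\le N}$ is $Q$-chaotic for some
probability measure $Q$ on $D$.
\end{theorem}

\begin{theorem}\label{th:ode}
In Theorem \ref{th:main}, the time marginals $Q(t)$ of $Q$ form the unique
$\cP(\cX)$-valued solution of
\begin{equation}\label{eq:ode}
\frac{d}{dt}Q(t)=Q(t)\bJ_{Q(t)}-Q(t)
\end{equation}
with $Q(0)=Q_0$. Moreover $\sup_{t\le T}\EE\|\nu^N([Nt])-Q(t)\|\to0$ for every
$T$.
\end{theorem}

Read coordinate by coordinate, (\ref{eq:ode}) is the system of differential
equations of \cite{BMP}.

\subsection{Stationary regime}

Two more assumptions are made here.
\begin{itemize}\itemsep0pt
\item[A9.] Each $(X^N,Z^N)$ is a positive recurrent Markov chain, and the
stationary laws of $X_1^N$ are tight.
\item[A10.] Equation (\ref{eq:ode}) has an equilibrium $Q_\st\in\cP(\cX)$, and
every solution converges to it coordinatewise.
\end{itemize}

\begin{theorem}\label{th:stat}
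Suppose that the systems are stationary and satisfy A0--A10. Then the
conclusions of Theorems \ref{th:main} and \ref{th:ode} hold with $Q_0=Q_\st$.
\end{theorem}

\section{Proof of Theorems \ref{th:main}, \ref{th:ode} and \ref{th:stat}}

We drop the superscript $N$ from $X_i,Z_i,q_i,\nu$. The letter $C$ now denotes
constants that depend only on the constant in the assumptions. We say that a
particle \emph{moves} when its state changes. By (\ref{eq:X}), it moves in slot
$k$ with probability at most $1/N$ given $\cF_k$.

\subsection{Proof of Theorems \ref{th:main} and \ref{th:ode}}

Fix $T>0$. The paths in a compact subset of $D$ take only finitely many values
on $[0,T]$ \cite[Chapter 3, Remark 6.4]{EK}. So A8 gives, for finite sets $B$,
\begin{equation}\label{eq:theta}
\theta(B):=\sup_N\,\sup_{t\le T}\PP(q_1(t)\notin B)\longrightarrow0
\quad\text{as }B\uparrow\cX .
\end{equation}

\subsubsection{Step 1: The limit process}

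By A2, A4 and A6,
\begin{equation}\label{eq:lip}
\|\bJ_\alpha-\bJ_\beta\|\le C\|\alpha-\beta\| .
\end{equation}
Thus $\alpha\mapsto\alpha\bJ_\alpha$ is a Lipschitz map of $\cP(\cX)$ into
itself. Write (\ref{eq:ode}), started from $\alpha$, as
\[
Q(t)=e^{-t}\alpha+\int_0^te^{u-t}\,Q(u)\bJ_{Q(u)}\,du .
\]
Picard iteration stays in $\cP(\cX)$ and gives a unique solution. It is
continuous in $\alpha$ and $2$-Lipschitz in $t$.

Let $Q^\alpha$ be the law on $D$ of the Markov process that starts with law
$\alpha$ and jumps according to $\bJ_{Q(u)}$ at each point $u$ of a Poisson
process of rate $1$. Conditioning on the last point before $t$ shows that its
marginals satisfy $p(t)=e^{-t}\alpha+\int_0^te^{u-t}p(u)\bJ_{Q(u)}\,du$. Hence
$p(t)=Q(t)$ by Gronwall's lemma. An interval of length $h\le1$ contains two or
more points with probability at most $h^2$. So, by (\ref{eq:lip}), the
transition kernels of this process satisfy
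\begin{equation}\label{eq:euler}
\big\|P_{t,t+h}-(1-h)\,\mathrm{Id}-h\bJ_{Q(t)}\big\|\le Ch^2 .
\end{equation}

\subsubsection{Step 2: One block}

Let $L=[\sqrt N]$, $h=L/N$ and $n=[T/h]$, with $N$ so large that $n\ge1$. Block
$b$ consists of the slots $bL\le k<(b+1)L$. Put
\[
Y_i(b)=X_i(bL)=q_i(bh),\qquad \nu_b=\nu(bL),\qquad \cG_b=\cF_{bL}.
\]
Given $\cG_b$, a particle moves during block $b$ with probability at most $h$.

Two given particles both move during the block with probability at most
$h\rho_N+h^2$. Indeed, each of the $L$ slots contributes at most $\rho_N/N$, by
A0 and exchangeability. Each ordered pair of distinct slots contributes at most
$1/N^2$, by conditioning at the later one. The fraction $V_b$ of particles that
move during block $b$ therefore satisfies
\begin{equation}\label{eq:V}
\EE V_b^2\le h/N+h\rho_N+h^2\le h(\rho_N+2h).
\end{equation}

The next lemma says that almost invariant laws are almost stationary. Its
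proof, a compactness argument, follows Step 4.

\begin{lemma}\label{le:compact}
Let $(\alpha_N,x_N,m_N)$ be random elements of
$\cP(\cX)\times\cX\times\cP(\cZ)$. Suppose that the measures $\EE\alpha_N$, the
laws of $x_N$ and the measures $\EE m_N$ form tight sequences, and that
$\|m_N-m_NK_{\alpha_N,x_N}\|\le\delta_N$ almost surely, for constants
$\delta_N\to0$. Then $\EE\|m_N-\pi_{\alpha_N,x_N}\|\to0$.
\end{lemma}

\begin{lemma}\label{le:block}
Let $R_{i,b}$ be the conditional law of $Y_i(b+1)$ given $\cG_b$. Then
\[
\beta_N:=\frac1N\sum_{i}\sum_{b<n}
\EE\big\|R_{i,b}-(1-h)\delta_{Y_i(b)}-h\bJ_{\nu_b}(Y_i(b),\cdot)\big\|
\longrightarrow0 .
\]
\end{lemma}

\bp Fix $i$ and $b$, and write $\alpha=\nu_b$, $x=Y_i(b)$. Let $m_k$ and $p_k$
be the conditional laws of $Z_i(k)$ and $X_i(k)$ given $\cG_b$. For $k$ in the
block, A3 and A4 give
\[
\big\|K^N_{\nu(k),X_i(k)}-K_{\alpha,x}\big\|
\le\varepsilon_N+C\|\nu(k)-\alpha\|+2\cdot\ind\{X_i(k)\ne x\},
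\]
and the same bound holds for $J$. Given $\cG_b$, the variable
$\|\nu(k)-\alpha\|$ has mean at most $2h$, and the indicator has mean at most
$h$. Conditioning (\ref{eq:Z}) and (\ref{eq:X}) on $\cG_b$, we obtain, with
$\eta_N=\varepsilon_N+Ch$,
\[
\|m_{k+1}-m_kK_{\alpha,x}\|\le\eta_N,\qquad
\|N(p_{k+1}-p_k)-m_kJ_{\alpha,x}+\delta_x\|\le\eta_N .
\]
Average these over the block, and let $m$ be the average of the $m_k$. Both
sums telescope. Since $p_{bL}=\delta_x$ and $p_{(b+1)L}=R_{i,b}$,
\[
\|m-mK_{\alpha,x}\|\le\eta_N+2/L,\qquad
\|R_{i,b}-(1-h)\delta_x-h\,mJ_{\alpha,x}\|\le h\eta_N .
\]
Now draw $i\le N$ and $b<n$ uniformly, independently of the system. As
$\bJ_\alpha(x,\cdot)=\pi_{\alpha,x}J_{\alpha,x}$ and $nh\le T$, the second
inequality gives
\[
\beta_N\le T\big(\eta_N+\EE\|m-\pi_{\alpha,x}\|\big).
\]
The measure $\EE\alpha$ is the law of $x$, and is tight in $N$ by
(\ref{eq:theta}). The measure $\EE m$ is the $\cZ$-marginal of
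$\EE\,\Gamma^N_{nh}/(nh)\le\EE\,\Gamma^N_T/(nh)$, and is tight in $N$ by A7.
By the first inequality, Lemma \ref{le:compact} applies, and $\beta_N\to0$. \ep

\subsubsection{Step 3: Comparison with the limit process}

Let $\lambda^N$ be any $\cF_0$-measurable element of $\cP(\cX)$ with
$\EE\|\nu(0)-\lambda^N\|\to0$, and put $Q=Q^{\lambda^N}$. For Theorems
\ref{th:main} and \ref{th:ode} we take $\lambda^N=Q_0$; a random choice is
needed only for Theorem \ref{th:stat}. Set
\[
P_b=P_{bh,(b+1)h},\qquad e_b=\EE\|\nu_b-Q(bh)\| .
\]

\begin{lemma}\label{le:compare}
There is a sequence $\kappa_N\to0$ with the following property. Let $a\le n$,
and let $\phi:\cX^{a+1}\to\R^d$ satisfy $\|\phi\|\le1$ everywhere. Regard
$\phi$ as a function of a path through its values at times $0,h,\dots,ah$. Then
\[
\EE\big\|\langle\phi,\mu^N\rangle-\langle\phi,Q\rangle\big\|
\le Ch\sum_{b<a}e_b+\sqrt d\,\kappa_N .
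\]
\end{lemma}

\bp Put $\phi_a=\phi$ and, going backwards,
\[
\phi_b(x_0,\dots,x_b)=\sum_yP_b(x_b,y)\,\phi_{b+1}(x_0,\dots,x_b,y),
\qquad
S_b=\frac1N\sum_i\phi_b\big(Y_i(0),\dots,Y_i(b)\big).
\]
Then $\|\phi_b\|\le1$ and $S_a=\langle\phi,\mu^N\rangle$. By the Markov
property $\langle\phi,Q\rangle=\langle\phi_0,Q(0)\rangle$, so
$\EE\|S_0-\langle\phi,Q\rangle\|\le e_0$. Split $S_{b+1}-S_b$ into its
conditional mean $\Delta_b$ given $\cG_b$ and a martingale difference $\xi_b$.

The conditional mean is
\[
\Delta_b=\frac1N\sum_i\sum_y\big(R_{i,b}(y)-P_b(Y_i(b),y)\big)\,
\phi_{b+1}\big(Y_i(0),\dots,Y_i(b),y\big).
\]
Its norm is at most $\frac1N\sum_i\|R_{i,b}-P_b(Y_i(b),\cdot)\|$. Lemma
\ref{le:block}, (\ref{eq:lip}) and (\ref{eq:euler}) therefore give
\[
\sum_{b<a}\EE\|\Delta_b\|\le\beta_N+Ch\sum_{b<a}e_b+CTh .
\]

Replacing every $Y_i(b+1)$ by $Y_i(b)$ in $S_{b+1}$ produces a
$\cG_b$-measurable vector within distance $2V_b$ of $S_{b+1}$. Conditional
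expectation minimizes the mean square error, so $\EE|\xi_b|^2\le4\EE V_b^2$,
where $|\cdot|$ is the Euclidean norm. By orthogonality and (\ref{eq:V}),
\[
\EE\Big\|\sum_{b<a}\xi_b\Big\|
\le\sqrt d\,\Big(\sum_{b<a}\EE|\xi_b|^2\Big)^{1/2}
\le2\sqrt{d\,T(\rho_N+2h)} .
\]
Take $\kappa_N=e_0+\beta_N+CTh+2\sqrt{T(\rho_N+2h)}$. \ep

\subsubsection{Step 4: The differential equation and chaos}

Let $B\subset\cX$ be finite. Any two probability measures on $\cX$ satisfy
\[
\|\alpha-\beta\|=2\sum_x(\alpha(x)-\beta(x))^+
\le2\sum_{x\in B}|\alpha(x)-\beta(x)|+2\alpha(B^c).
\]
Lemma \ref{le:compare} with $\phi=(\ind\{x_a=x\})_{x\in B}$ thus gives
\[
e_a\le2Ch\sum_{b<a}e_b+2\sqrt{|B|}\,\kappa_N+2\theta(B),\qquad a\le n .
\]
By the discrete Gronwall lemma,
$\max_{a\le n}e_a\le2e^{2CT}\big(\sqrt{|B|}\,\kappa_N+\theta(B)\big)$. Letting
$N\to\infty$ and then $B\uparrow\cX$ shows that $\max_{a\le n}e_a\to0$.

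Between times $h[t/h]$ and $t$, a particle moves with probability at most $h$,
and so does the limit process. Consequently
\begin{equation}\label{eq:lln}
\sup_{t\le T}\EE\|\nu([Nt])-Q(t)\|\le\max_{a\le n}e_a+4h\longrightarrow0 .
\end{equation}
Next let $U=\{\omega\in D:\omega(t_1)=x_1,\dots,\omega(t_\ell)=x_\ell\}$ be a
cylinder with all $t_j\le T$. Round each $t_j$ down to a multiple of $h$ and
apply Lemma \ref{le:compare} to the resulting indicator function:
\begin{equation}\label{eq:cyl}
\EE|\mu^N(U)-Q(U)|\le2\ell h+CT\max_{a\le n}e_a+\kappa_N\longrightarrow0 .
\end{equation}

Now take $\lambda^N=Q_0$, so that $Q$ is deterministic and independent of $N$
and $T$. Let $U_1,\dots,U_r$ be cylinders. Among $r$ independent uniform indices
in $\{1,\dots,N\}$, two coincide with probability at most $r^2/N$. So
exchangeability and (\ref{eq:cyl}) give
\[
\PP(q_1\in U_1,\dots,q_r\in U_r)
=\EE\prod_{j=1}^r\mu^N(U_j)+O(r^2/N)\longrightarrow\prod_{j=1}^rQ(U_j).
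\]
By A8 the laws of $(q_1,\dots,q_r)$ on $D^r$ are tight. Under any limit point,
the paths are almost surely continuous at each time outside a countable set,
and the cylinders that avoid this set generate the Borel $\sigma$-field of $D$
\cite[Chapter 3, Lemma 7.7 and Proposition 7.1]{EK}. Products of such cylinders
are continuity sets, so the limit point is $Q^{\otimes r}$. This proves Theorem
\ref{th:main}. Theorem \ref{th:ode} follows from Step 1 and (\ref{eq:lln}). \ep

\subsubsection{Proof of Lemma \ref{le:compact}}

Fix $\epsilon>0$. Choose finite sets $B_j\subset\cZ$ with
$\sup_N\EE m_N(B_j^c)\le\epsilon4^{-j}$ for $j\ge1$. By Markov's inequality,
with probability at least $1-\epsilon$ the measure $m_N$ lies in the compact set
\[
\{m\in\cP(\cZ):m(B_j^c)\le2^{-j}\text{ for all }j\}.
\]
The same argument applies to $\alpha_N$, and the laws of $x_N$ are tight. Hence
there is a compact set $H$ that contains $(\alpha_N,x_N,m_N)$ with probability
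at least $1-3\epsilon$, for every $N$.

The functions $\|m-mK_{\alpha,x}\|$ and $\|m-\pi_{\alpha,x}\|$ are continuous
by A4 and A6, and have the same zeros by A5. On the compact part of $H$ where
the second is at least $\epsilon$, the first is therefore bounded below by a
positive constant. For large $N$ this constant exceeds $\delta_N$, and then
$\EE\|m_N-\pi_{\alpha_N,x_N}\|\le\epsilon+2\cdot3\epsilon$. \ep

\subsection{Proof of Theorem \ref{th:stat}}

Take $\lambda^N=\nu(0)$. For fixed $t$, stationarity and (\ref{eq:lln}) give
\[
\EE\|\nu(0)-Q_\st\|=\EE\|\nu([Nt])-Q_\st\|
\le\EE\|Q^{\nu(0)}(t)-Q_\st\|+o(1).
\]
The measures $\EE\nu(0)$ are tight by A9. As in the proof of Lemma
\ref{le:compact}, the laws of $\nu(0)$ on $\cP(\cX)$ are then tight. Along a
subsequence where they converge to $\Lambda$, the right side tends to
$\int\|Q^\alpha(t)-Q_\st\|\,\Lambda(d\alpha)$. This integral tends to $0$ as
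$t\to\infty$, by A10 and dominated convergence. Hence
$\EE\|\nu(0)-Q_\st\|\to0$, and Theorems \ref{th:main} and \ref{th:ode} apply.
\ep

\section{Two remarks on the assumptions}

It is noted in \cite{BMP} that $\sum_sF_s^N=1$ may be relaxed to
$\sum_sF_s^N\le c$. The proof above allows this too. Give the missing weight
$c-\sum_sF_s^N$ to the identity map and divide all weights by $c$. The jump
probability $1/N$ becomes $c/N$, and the Poisson process has rate $c$. Only
constants change in the estimates, because A0 was used for actual moves only.

Assumption A8 is checked in \cite{BMP} when $\cX$ or $\cS$ is finite. In fact
it can always be omitted.

\begin{lemma}
Assumption A7 implies A8.
\end{lemma}

\bp By \cite[Chapter 3, Corollary 7.4]{EK}, it suffices that $q_1(t)$ be tight
for each $t$, and that, for each $T$, the Skorohod modulus $w'(q_1,\delta,T)$
tend to $0$ in probability as $\delta\to0$, uniformly in $N$. Comparing
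$q_1(t)$ with $q_1(u)$ for $t\le u\le t+\delta$ gives
\[
\PP(q_1(t)\notin B)\le\delta+1/N
+\delta^{-1}\,\EE\,\Gamma^N_{t+\delta}(B^c\times\cZ),
\]
so A7 yields the first condition. The modulus vanishes unless the particle
moves by time $\delta$, or makes a move by time $T$ followed by another within
time $\delta$. This has probability at most $(1+T)\delta$. \ep

\end{document}
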